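# A mod $p$ spectral Satake isomorphism for tame quasi-split groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a quasi-split reductive group over a finite extension $K/\mathbb Q_p$, split by a tame extension, and let $\sigma$ be a Serre weight of $G$. Let $\mathcal X(\sigma)$ be the closure of the generic ordinary locus of weight $\sigma$ in the Emerton–Gee stack of $G$. Lee asked whether the functions on $\mathcal X(\sigma)$ form the Hecke algebra $\mathcal H(\sigma)$, as they do for generic weights of $\mathrm{GL}_n$. We prove that $\mathcal H(\sigma)$ is the ring of functions on the normalization of $\mathcal X(\sigma)$ for all $p$ and all $\sigma$, and on $\mathcal X(\sigma)$ itself when $\sigma$ is generic. For $\mathrm{SL}_2$ the latter statement fails at a weight of maximal depth.

## 1. Introduction

This paper identifies the mod $p$ spherical Hecke algebras of a $p$-adic group with rings of functions on moduli of its Langlands parameters. Let $K/\mathbb Q_p$ be finite, and let $G$ be a quasi-split connected reductive group over $K$ that splits over a tame extension. Fix a special parahoric subgroup $\mathcal K\subset G(K)$ and a large finite field $\mathbb F$ of characteristic $p$. A Serre weight is an absolutely irreducible smooth $\mathbb F$-representation $\sigma$ of $\mathcal K$. Its Hecke algebra is
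$$\mathcal H(\sigma)=\operatorname{End}_{G(K)}\big(\text{c-Ind}_{\mathcal K}^{G(K)}\sigma\big).$$
On the Galois side, $\sigma$ determines a reduced closed substack $\mathcal X(\sigma)$ of the Emerton–Gee stack of $G$ (Definition 2.4). We write $\mathcal X(\sigma)^\nu$ for its normalization.

**Theorem 1.1.**

1. For every $p$ and every Serre weight $\sigma$, we have $\mathcal O(\mathcal X(\sigma)^\nu)\cong\mathcal H(\sigma)$.
2. If $\sigma$ is generic, then $\mathcal O(\mathcal X(\sigma))\cong\mathcal H(\sigma)$.
3. If $p$ is odd, $G=\mathrm{SL}_2$ over $\mathbb Q_p$ and $\sigma=\operatorname{Sym}^{(p-3)/2}$, then $\mathcal O(\mathcal X(\sigma))=\mathbb F$, whereas $\mathcal H(\sigma)\cong\mathbb F[x]$.

**Remark 1.2.** Genericity is an explicit condition on the highest weight of $\sigma$ (Definition 6.2). For groups and fields of a fixed type, it excludes a proportion $O(1/p)$ of the highest weight characters. If $G$ is unramified with connected centre and $\mathcal K$ is hyperspecial, then every $(e+1)(h-1)$-deep weight is generic. Here $e$ is the ramification index of $K$ and $h$ is the Coxeter number. By (3), depth alone is not enough when the centre is disconnected.

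Such isomorphisms are suggested by the categorical $p$-adic Langlands conjecture of Emerton–Gee–Hellmann [EGH], and so far they have been proved for general linear groups. For $\mathrm{GL}_2$ over unramified fields, including many non-generic weights, see [EGH, GKKSW, KS]. Hjelle–Jaburi–Knak–Lee–Wang [HJKLW] treat $(3n-1)$-deep weights of $\mathrm{GL}_n$ over unramified fields. Heejong Lee [Lee] allows any $K$. He constructs an injection $\mathcal O(\mathcal X(\sigma))\hookrightarrow\mathcal H(\sigma)$ for non-Steinberg weights of $\mathrm{GL}_n$, and shows that it is bijective for sufficiently generic weights.

In [Lee, Remark E] he asks for the same isomorphism for other groups, and singles out tame quasi-split groups, whose Emerton–Gee stacks are constructed in [Lin1] (see also [Min]). Parts (2) and (3) answer this question. Part (1), which has no genericity hypothesis, appears to be new already for $\mathrm{GL}_n$ with $n\geq3$.

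### 1.1. Relation to the Satake transform

Let $\chi$ be the highest weight character of $\sigma$. Its extensions to the maximal torus of $G(K)$ form a variety $S\cong\operatorname{Spec}\mathbb F[\Lambda]$. The Satake transform identifies $\mathcal H(\sigma)$ with the subring $\mathbb F[\Lambda^+]$ spanned by the dominant monomials $x_\lambda$. Class field theory attaches a torus-valued parameter to each point of $S$, and the isomorphisms of Theorem 1.1 are given by restricting functions to these parameters. So the theorem is an equality of subrings of $\mathcal O(S)$.

In particular, every point of $\mathcal X(\sigma)^\nu$ has a system of Hecke eigenvalues. In Section 7 we show that this system is supersingular when the parameter is irreducible.

### 1.2. Outline of the proof

Section 3 shows that the ordinary locus $\mathcal U$ is smooth and birational to $\mathcal X(\sigma)$. There are then three steps.

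1. Functions on $\mathcal U$ come from an open subset of $S$. Explicit curves through the boundary of $\mathcal U$ show that only dominant monomials can occur in a function on $\mathcal X(\sigma)^\nu$. This is Section 4.
2. A power of a dominant monomial is an eigenvalue of Frobenius on an étale $\varphi$-module, and is therefore integral. This is Section 5.
3. For generic $\sigma$, the universal $\varphi$-torsor on $\mathcal X(\sigma)$ has a unique lattice whose Frobenius lies in a certain twisted affine Schubert variety. On the open cell of that variety, $x_\lambda$ is a torus coordinate, and it extends to the closure. This is Section 6 and Appendix A.

Several techniques are taken from earlier work on $\mathrm{GL}_n$. Bounding functions by rank one families, and extending torus coordinates across a normal Schubert variety, come from [HJKLW]. Restriction to split parameters and the use of Breuil–Kisin modules appear in [Lee]. The uniqueness of lattices is modelled on [LLHLM, §5.4]. For the relation between tame descent data and parahoric groups, see [CL, Hj].

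### 1.3. Notation

The field $K$ has uniformizer $\varpi$, residue field $k$ of degree $f$, Galois group $G_K$ and inertia group $I_K$. We write $\varepsilon$ for the cyclotomic character and $\mathrm{Frob}$ for a geometric Frobenius. Class field theory sends uniformizers to geometric Frobenius elements. We enlarge $\mathbb F$ freely, and a *point* means an $\overline{\mathbb F}$-point.

Choose a Borel subgroup $T_GN_G$ of $G$ such that $\mathcal K$ belongs to the apartment of $T_G$. Let $H\supset B=TN$ be the pinned dual group over $\mathbb F$, with Weyl group $W$. Roots and coroots are those of $H$. Let $\eta$ be half the sum of the positive coroots, so that $\langle\alpha,\eta\rangle$ is the height of $\alpha$. The largest height is $h-1$, with $h=1$ for a torus.

For $i\ne0$, let $\mathfrak h_i\subset\mathfrak h=\operatorname{Lie}H$ be the sum of the root spaces of height $i$. The roots of height at least $i$ define $N_i\subset N$, and $N_i/N_{i+1}=\mathfrak h_i$. For a Galois orbit $\mathfrak o$ of simple roots, put $\mathfrak h_{\mathfrak o}=\bigoplus_{\alpha\in\mathfrak o}\mathfrak h_\alpha$ and $\alpha_{\mathfrak o}^\vee=\sum_{\alpha\in\mathfrak o}\alpha^\vee$.

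Let $T^I$ and $T_I$ be the invariants and coinvariants of inertia on $T$. Both are smooth, by tameness. Put
$$\Lambda=X^*(T^I)^{\mathrm{Frob}},\qquad \Lambda^+=\{\lambda\in\Lambda:\langle\lambda,\alpha_{\mathfrak o}^\vee\rangle\geq0\text{ for all }\mathfrak o\},\qquad S=\operatorname{Spec}\mathbb F[\Lambda].$$
Thus $S=T^I/(1-\mathrm{Frob})T^I$. We write $x_\lambda\in\mathbb F[\Lambda]$ for the monomial attached to $\lambda$.

## 2. Components of the Emerton–Gee stack of $G$

### 2.1. Serre weights

The space $\sigma^{\mathcal K\cap N_G(K)}$ is a line, on which $T_G(K)\cap\mathcal K$ acts by a character $\chi$. Fix an extension $\tilde\chi$ of $\chi$ to $T_G(K)$. The Kottwitz homomorphism identifies $T_G(K)/(T_G(K)\cap\mathcal K)$ with $\Lambda$. Hence $\psi\mapsto\psi/\tilde\chi$ identifies the variety of extensions $\psi$ of $\chi$ with $S$, and the Hecke algebra of $\chi$ with $\mathbb F[\Lambda]$. By Herzig [Her] and Henniart–Vignéras [HV], the Satake transform is an isomorphism
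$$\mathcal H(\sigma)\xrightarrow{\ \sim\ }\mathbb F[\Lambda^+].\tag{2.1}$$
In the convention of [Her], $x_\lambda$ is the operator supported on the antidominant element $-\lambda$.

The Langlands correspondence for tori attaches to $\tilde\chi$ a tame cocycle $c:G_K\to T(\mathbb F)$. Write $g_{\rm pin}$ for the pinned action of $g\in G_K$. From now on $G_K$ acts on $H$ by
$$a(g)=\operatorname{Ad}\big(c(g)\,\eta(\bar\varepsilon(g))\big)\circ g_{\rm pin}.\tag{2.2}$$
This action preserves $B$ and $T$, and agrees with the pinned action on $T$. Multiplication by $c$ identifies cocycles for (2.2) with parameters valued in the $C$-group of [BG] and having cyclotomic multiplier. If $G$ has a twisting element, these correspond to $L$-parameters by twisting.

Choose $L=K^{\rm u}(\varpi^{1/m})$, where $p\nmid m$ and $K^{\rm u}/K$ is finite unramified and contains $\mu_m$. We take $L$ so large that the pinned action, $c$ and $\bar\varepsilon$ are trivial on $G_L$. Let $l$ be its residue field, and let $\Delta=\operatorname{Gal}(L/K)$, with inertia subgroup $\Delta_0$.

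For $\lambda\in\Lambda$, let $\tilde\lambda\in X^*(T)^\Delta$ be the sum over $\Delta$ of the translates of a lift of $\lambda$. It restricts to $|\Delta|\lambda$ on $T^I$, and it is dominant if $\lambda\in\Lambda^+$.

### 2.2. Moduli of torsors

Let $A$ be an $\mathbb F$-algebra of finite type, and let $\mathbf C^\flat$ be the tilt of a completed algebraic closure of $K$. Let $\mathcal O^\flat_A$ be the $\varpi^\flat$-adic completion of $\mathcal O_{\mathbf C^\flat}\otimes_{\mathbb F_p}A$, and put $\mathbf C^\flat_A=\mathcal O^\flat_A[1/\varpi^\flat]$. We use the following facts from [EG2].

* Projective étale $(\varphi,\Gamma)$-modules with $A$-coefficients are equivalent to étale $(\varphi,G_K)$-modules over $\mathbf C^\flat_A$. The analogous statement holds for étale $\varphi$-modules and the Kummer tower (Proposition 2.7.8).
* The stack $\mathcal X_n$ of such modules of rank $n$ is a Noetherian formal algebraic stack, and $\mathcal X_{n,\rm red}$ is of finite type (Theorem 1.2.1).
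* The Herr complex is perfect in degrees $[0,2]$ and commutes with base change (Theorem 5.1.22). Its $H^0$ and $H^1$ compute invariants and extensions.

Let $Q$ be a smooth connected affine $\mathbb F$-group with an action of $\Delta$. Define $\mathcal X_Q(A)$ to be the groupoid of $Q$-torsors $\mathcal P$ over $\mathbf C^\flat_A$ with commuting semilinear actions of $\varphi$ and $G_K$, where $G_K$ acts on $Q$ through $\Delta$. We require the action on the associated module $V(\mathcal P)$ to be continuous for each representation $V$ of $Q\rtimes\Delta$. The definition extends to all $A$ by colimits. Then $\mathcal X_H$ is the special fibre of the Emerton–Gee stack of $G$.

A locally constant cocycle $G_K\to Q(A)$ defines an object of $\mathcal X_Q(A)$. By Fontaine's theorem, this is an equivalence of groupoids when $A$ is a finite $\overline{\mathbb F}$-algebra.

**Lemma 2.1.** Let $\mathcal P\in\mathcal X_Q(A)$, let $V$ be a representation of $Q\rtimes\Delta$, and let $C\subset V$ be a stable closed subscheme. The $(\varphi,G_K)$-invariant sections of $\mathcal P\times^QC$ are represented by a closed subscheme of a vector bundle over $\operatorname{Spec}A$. If $C$ is a cone, so is this subscheme.

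*Proof.* For $C=V$, the functor is the kernel of the first differential in a finite projective model of the Herr complex. In general, a finite-dimensional subrepresentation of $\operatorname{Sym}V^*$ generates the ideal of $C$. So $C$ is the zero fibre of an equivariant polynomial map $V\to V'$. Take the zero fibre of the induced map on invariants. ∎

Results of the following kind are proved in [Lin1, Min]. We include the short argument for the form that we need.

**Proposition 2.2.** The stack $\mathcal X_H$ is a formal algebraic stack, and $\mathcal X_{H,\rm red}$ is of finite type. The morphism $\mathcal X_B\to\mathcal X_T$ is representable by algebraic stacks of finite type.

*Proof.* Suppose that $Q'\subset Q$ is $\Delta$-stable and $Q/Q'$ is affine. Embed $Q/Q'$ equivariantly in a representation. Lemma 2.1 then shows that $\mathcal X_{Q'}\to\mathcal X_Q$ is affine of finite type. Now take a faithful representation $V$ of $H\rtimes\Delta$. The quotient $\mathrm{GL}(V)/H$ is affine [Ric], which gives the first assertion.

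The cocharacter $2\eta$ defines a $\Delta$-stable parabolic $P=N_P\rtimes M$ of $\mathrm{GL}(V)$. The fibres of $\mathcal X_P\to\mathcal X_M$ classify iterated extensions. The stack of extensions between two given modules is $[\ker(C^1\to C^2)/C^0]$, where $C^\bullet$ is a finite projective model of a Herr complex. So these fibres are algebraic of finite type. The same holds for the base change $\mathcal X_{N_P\rtimes T}\to\mathcal X_T$. Finally, $(N_P\rtimes T)/B=N_P/N$ is affine. ∎

We will also forget part of the Galois action. Choose $u=(\varpi^{1/m})^\flat$ and put $v=u^m=\varpi^\flat$. The corresponding Kummer towers satisfy $\operatorname{Gal}(L_\infty/K_\infty)=\Delta$. Put
$$R_A^+=(l\otimes A)[[u]],\qquad R_A=R_A^+[1/u]=\prod_{\iota:l\hookrightarrow\mathbb F}A((u)).$$
An element $\gamma\in\Delta$ acts by $\gamma(u)=\omega(\gamma)u$ with $\omega(\gamma)\in\mu_m(l)$. The Frobenius is $(\varphi x)_\iota(u)=x_{\iota\varphi}(u^p)$. Descent along $G_{L_\infty}$ turns an object of $\mathcal X_Q(A)$ into a $Q$-torsor over $R_A$ with commuting semilinear actions of $\varphi$ and $\Delta$. We often omit $A$ from the notation.

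### 2.3. Unramified parameters

Let $\mathcal T(A)=T(l\otimes A)^\Delta$. Fix $\iota_0:l\hookrightarrow\mathbb F$. The coordinates at $\iota_0\varphi^i$, for $0\leq i<f$, identify $\mathcal T$ with $(T^I)^f$. Its $\varphi$-invariant characters are exactly
$$x_\lambda(t)=\prod_{i=0}^{f-1}\lambda(t_{\iota_0\varphi^i}),\qquad\lambda\in\Lambda.$$
Let $\mathcal S=[\mathcal T/\mathcal T]$, for the action $t\mapsto g^{-1}t\varphi(g)$. This stack is smooth of dimension $0$, and $\mathcal O(\mathcal S)=\mathbb F[\Lambda]$.

To $t$ we attach the $T$-torsor with a Galois-invariant section $\mathbf e_T$ satisfying $\varphi(\mathbf e_T)=\mathbf e_Tt$. This gives a morphism $\mathcal S\to\mathcal X_T$. For a finite local $\overline{\mathbb F}$-algebra $A$, it is the usual equivalence between $\varphi$-torsors over $k\otimes A$ and unramified cocycles. Thus it is fully faithful, and its essential image consists of the unramified cocycles $\operatorname{ur}(s):\mathrm{Frob}\mapsto s$ with $s\in T^I(A)$. If $t$ corresponds to $\operatorname{ur}(s)$, then $x_\lambda(t)=\lambda(s)$.

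Write $\mathfrak h_i(s)$ for $\mathfrak h_i$ with its action twisted by $\operatorname{ur}(s)$.

**Lemma 2.3.** The conditions $H^0(G_K,\mathfrak h_i(s))=H^2(G_K,\mathfrak h_i(s))=0$, for all $i\neq0$, define a dense principal open subset $S^\circ\subset S$.

*Proof.* By Tate duality, each condition says that $\det(1-\mathrm{Frob})\ne0$ on a space of inertia invariants that does not depend on $s$. Replacing $s$ by $s\cdot(2\eta)(z)$ multiplies $\mathrm{Frob}$ by $z^{\pm2i}$. So the determinant does not vanish identically on any component of $S$. ∎

### 2.4. Definition of the components

**Definition 2.4.** Let $\mathcal S^\circ\subset\mathcal S$ be the preimage of $S^\circ$. The *ordinary locus* of weight $\sigma$ is
$$\mathcal U=\mathcal X_B\times_{\mathcal X_T}\mathcal S^\circ.$$
The stack $\mathcal X(\sigma)$ is the closure of its image in $\mathcal X_{H,\rm red}$, with the reduced structure.

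By Proposition 2.2, $\mathcal U$ is an algebraic stack of finite type. Its points are the cocycles $G_K\to B(\overline{\mathbb F})$ whose image in $T$ is $\operatorname{ur}(s)$ with $s\in S^\circ$. We call $s$ the *parameter* of the point. A different choice of $\tilde\chi$ gives isomorphic stacks and translates the parameters.

**Remark 2.5.** Like $\mathcal H(\sigma)$, the stack $\mathcal X(\sigma)$ depends only on $\chi$. For a non-Steinberg weight of $\mathrm{GL}_n$, it is the component $\mathcal C_\sigma$ of [Lee]. For a Steinberg weight, it is the component of the non-Steinberg weight with the same $\chi$. For tame groups, Lin [Lin2] shows that the top-dimensional components of the unobstructed part of the reduced stack come from $B$ and are indexed by the components of the stack for $T$. Definition 2.4 follows this labelling, but our proofs do not use his theorem.

## 3. The ordinary locus

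A point of $\mathcal U$ with parameter $s$ has a class in $H^1(G_K,\mathfrak h_{\mathfrak o}(s))$ for each orbit $\mathfrak o$ of simple roots. We call the point *maximally non-split* if none of these classes is zero. We need three properties of $\mathcal U$.

(A) It is smooth of pure dimension $[K:\mathbb Q_p]\dim N$.

(B) Its maximally non-split points are dense.

(C) The morphism $\pi:\mathcal U\to\mathcal X(\sigma)$ is birational.

Here is their consequence. Call $F\in\mathcal O(\mathcal U)$ *integral* if, for every smooth morphism $\operatorname{Spec}A\to\mathcal X(\sigma)$, its pullback to $\mathcal U\times_{\mathcal X(\sigma)}\operatorname{Spec}A$ satisfies a monic equation over $A$.

**Lemma 3.1.** The ring $\mathcal O(\mathcal X(\sigma)^\nu)$ is the ring of integral elements of $\mathcal O(\mathcal U)$.

*Proof.* Functions on the normalization are the rational functions that are integral on smooth charts. By (C), such a function is a rational function on $\mathcal U$. It is regular there because $\mathcal U$ is normal. ∎

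**Lemma 3.2 (Property A).** The morphism $\mathcal U\to\mathcal S^\circ$ is smooth of relative dimension $[K:\mathbb Q_p]\dim N$.

*Proof.* It suffices to test lifting along small extensions of finite local $\overline{\mathbb F}$-algebras. At a point $\rho$, the obstructions lie in $H^2(G_K,\mathfrak n_\rho)$, where $\mathfrak n_\rho$ is $\operatorname{Lie}N$ twisted by $\rho$. This module is filtered by the $\mathfrak h_i(s)$ with $i>0$, so its $H^2$ vanishes. The relative dimension is $h^1(\mathfrak n_\rho)-h^0(\mathfrak n_\rho)$, which the Euler characteristic formula computes. ∎

**Lemma 3.3 (Property B).** Every point $\rho$ of $\mathcal U$ belongs to a family $\mathbb A^1\to\mathcal U$ whose general member is maximally non-split.

*Proof.* Write $\rho=n\cdot\operatorname{ur}(s)$, and let $n_1$ be the image of $n$ in $\mathfrak h_1(s)$. Each $H^1(G_K,\mathfrak h_{\mathfrak o}(s))$ is nonzero, by the Euler characteristic formula. Choose a cocycle $b$ in $\mathfrak h_1(s)$ with nonzero class in every summand.

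Lift $n_1+zb$ successively to cocycles in $(N/N_{i+1})(\overline{\mathbb F}[z])$ that agree with $n$ at $z=0$. The obstructions lie in $H^2(G_K,\mathfrak h_i(s))\otimes z\overline{\mathbb F}[z]=0$. All but finitely many members of the resulting family are maximally non-split. ∎

**Lemma 3.4 (Property C).** There is a dense open $\mathcal V\subset\mathcal X(\sigma)$ such that $\pi^{-1}(\mathcal V)$ is dense in $\mathcal U$ and maps isomorphically to $\mathcal V$.

*Proof.* The morphism $\pi$ is faithful, hence representable. We first show that its fibre over a maximally non-split $\rho$ is one reduced point.

The $B$-reductions of $\rho$ are the fixed points of $G_K$ on $H/B$, for the action twisted by $\rho$. Suppose that a fixed point lies in $NwB/B$ with $w\neq1$. Then $w$ is Galois-invariant, so there is an orbit $\mathfrak o$ with $w^{-1}\mathfrak o<0$. The homomorphism $N\to\mathfrak h_{\mathfrak o}$ kills $N\cap wNw^{-1}$, so it induces a map $NwB/B\to\mathfrak h_{\mathfrak o}$. This map is equivariant for the affine action defined by the cocycle of $\rho$ in $\mathfrak h_{\mathfrak o}(s)$. A fixed point makes that cocycle a coboundary, which is a contradiction. So the reduction is unique. The tangent space of the fibre lies in $H^0(G_K,\mathfrak h/\operatorname{Lie}B)$, which is zero because $s\in S^\circ$.

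By (B), $\pi$ is generically quasi-finite on each component of $\mathcal U$. These components have equal dimension, so each dominates a component of $\mathcal X(\sigma)$. The locus in $\mathcal X(\sigma)$ where the fibre is one reduced point is constructible and dense. By generic flatness, $\pi$ is an isomorphism over a dense open subset of this locus. ∎

## 4. Upper bounds on global functions

In this section we prove that $\mathcal O(\mathcal X(\sigma)^\nu)\subset\mathbb F[\Lambda^+]$.

### 4.1. A first bound

**Lemma 4.1.** We have $\mathcal O(\mathcal U)=\mathcal O(S^\circ)$.

*Proof.* The inclusion $T\subset B$ gives a section of $\mathcal U\to\mathcal S^\circ$. Let $\rho$ be a point of $\mathcal U$ with parameter $s$. Since $2\eta$ is Galois-invariant, $\operatorname{Ad}((2\eta)(z))\rho$ is a cocycle over $\overline{\mathbb F}[z]$. It is isomorphic to $\rho$ for $z\neq0$, and equals $\operatorname{ur}(s)$ at $z=0$. So any function takes the same value at $\rho$ and at $\operatorname{ur}(s)$. As $\mathcal U$ is reduced, the function is the pullback of its restriction to the section. ∎

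**Lemma 4.2.** Let $F\in\mathcal O(S^\circ)$ be integral. Let $Z\to\mathcal X_H$ be a morphism from a smooth $\overline{\mathbb F}$-scheme of finite type, and let $s:Z^\circ\to S^\circ$ be a morphism on a dense open subset. Suppose that the image of each point $z\in Z^\circ$ comes from a point of $\mathcal U$ with parameter $s(z)$. Then $F\circ s$ extends to $Z$. In particular, $F\in\mathbb F[\Lambda]$.

*Proof.* The morphism factors through $\mathcal X(\sigma)$. Take a smooth chart $\operatorname{Spec}A\to\mathcal X(\sigma)$. The monic equation for $F$ over $A$ holds for $F\circ s$ at every point of $Z^\circ\times_{\mathcal X(\sigma)}\operatorname{Spec}A$. Since $Z\times_{\mathcal X(\sigma)}\operatorname{Spec}A$ is smooth, $F\circ s$ extends to it, and the extensions descend to $Z$. For the last assertion, take $Z=\mathcal T$. ∎

### 4.2. Auxiliary families

We need curves on which the parameter leaves $S$. We construct them first in rank two, by the method of successive approximation used in [EG2, §4.5]. The next lemma holds for any $p$-adic field $K$.

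**Lemma 4.3.** Let $\psi:G_K\to\mathbb F^\times$ be a character. After enlarging $\mathbb F$, there is an étale $(\varphi,G_K)$-module of rank two over $A=\mathbb F[z]$ with constant determinant $\psi$, whose fibre at each $z\neq0$ contains $\psi\cdot\operatorname{ur}(z)$.

*Proof.* Choose integers $0\leq r_j\leq p-1$, not all zero, indexed by the embeddings $j:k\hookrightarrow\mathbb F$. Put $v^r=(v^{r_j})_j\in(k\otimes A)[[v]]$. Let $X\in\mathrm{SL}_2(k\otimes A)$ be $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ at one embedding $j_0$, and the identity at the others. Let $\varphi$ act on $(\mathbf C_A^\flat)^2$ with matrix $\Phi=X\operatorname{diag}(1,v^r)$. A commuting Galois action is a continuous cocycle $(M_g)$ such that
$$M_g=\Phi\,\varphi(M_g)\,g(\Phi)^{-1}.\tag{4.1}$$

Let $\mathfrak a\subset\mathcal O_A^\flat$ be generated by $(1,\zeta_p,\zeta_{p^2},\dots)-1$. Then $\mathfrak a^{p-1}=(v^{ep})$ and $g(v)/v\in1+\mathfrak a$. Hence $\Phi g(\Phi)^{-1}\in1+M_2(\mathfrak a)$. For $n\geq0$, the map $M\mapsto\Phi\varphi(M)g(\Phi)^{-1}$ sends $M_2(v^n\mathfrak a)$ into
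$$M_2(v^{pn+ep-(p-1)}\mathfrak a)\subset M_2(v^{n+1}\mathfrak a).$$
So (4.1) has a unique solution in $1+M_2(\mathfrak a)$. It is a uniform limit of continuous functions of $g$. Uniqueness gives the cocycle relation, and gives $M_g=1$ for $g\in G_{K_\infty}$. Call the resulting module $D$.

The same uniqueness in rank one shows that $\det M_g$ does not depend on $z$. So $\det D$ is a constant character $\psi_0$. At $j_0$, the matrix of $\varphi^f$ is
$$\begin{pmatrix}z&-v^b\\1&0\end{pmatrix},\qquad b=\sum_{i=0}^{f-1}p^ir_{j_0\varphi^i}.$$
Thus $\psi_0|_{I_K}$ is the $(-b)$-th power of a fundamental character of level $f$. Since $b$ can be any integer in $[1,p^f-1]$, we may arrange that $\psi\psi_0$ is unramified.

Now specialize to $z\neq0$. Modulo $v$, the last matrix has an eigenvector with eigenvalue $z$. Iterating $z^{-1}\varphi^f$ lifts it to an eigenvector of $\varphi^f$ with coordinates in $\overline{\mathbb F}[[v]]$. This gives a line in the Galois representation $D_z^{\varphi=1}$ on which $G_{K_\infty}$ acts by $\operatorname{ur}(z)$, and whose vectors have integral coordinates.

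The vectors with integral coordinates form a $G_K$-stable subspace, because $M_g$ is integral. They do not fill $D_z^{\varphi=1}$. Indeed, the determinant $w$ of a basis satisfies $w=v^r\varphi(w)$, so the valuations of its components have negative sum. Hence the line is $G_K$-stable. Its character is tame, so it equals $\operatorname{ur}(z)$.

Finally, choose $z_0$ with $\operatorname{ur}(z_0^2)=(\psi\psi_0)^{-1}$. Twist $D$ by $\psi\cdot\operatorname{ur}(z_0)$ and rescale $z$. ∎

**Lemma 4.4.** Let $\mathfrak o$ be an orbit of simple roots and let $s_0\in S(\overline{\mathbb F})$. There is a morphism $\mathbb A^1\to\mathcal X_H$ whose value at each $z\neq0$ has a $B$-reduction with $T$-part $\operatorname{ur}(s_0\alpha_{\mathfrak o}^\vee(z))$.

*Proof.* By changing $\tilde\chi$, we may assume that $s_0=1$. The Galois group is transitive on the vertices of the Dynkin diagram of $\mathfrak o$. So that diagram consists either of copies of $A_1$ or of copies of $A_2$. Let $\beta$ be the highest root of one copy. Its Galois conjugates lie in different copies, and their coroots sum to $\alpha^\vee_{\mathfrak o}$.

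Let $K'$ be the field of definition of $\beta$, and let $\psi$ be the character of $G_{K'}$ on $\mathfrak h_\beta$. Let $G_{K'}$ act on $\mathrm{SL}_2$ by conjugation with $\operatorname{diag}(\psi,1)$. The root homomorphism $\mathrm{SL}_2\to H$ is then equivariant. Its conjugates commute, so they give a $G_K$-equivariant homomorphism
$$\textstyle\prod_{G_K/G_{K'}}\mathrm{SL}_2\longrightarrow H.\tag{4.2}$$

Apply Lemma 4.3 to $K'$ and $\psi$, and substitute $z^{f'}$ for $z$, where $f'$ is the residue degree of $K'/K$. The isomorphisms of determinant one from $\psi\oplus1$ to this module form a torsor under the twisted $\mathrm{SL}_2$ over $K'$. The product of its Galois conjugates is a torsor under the source of (4.2). We push it forward to $H$.

For $z\neq0$, the $\mathrm{SL}_2$-torsor has an upper triangular reduction with diagonal part $\operatorname{ur}(z)|_{G_{K'}}$. Under Shapiro's lemma, this character corresponds to the diagonal cocycle $\operatorname{ur}(z)$ in $\prod_{G_K/G_{K'}}\mathbb G_m$. Its image in $T$ is $\operatorname{ur}(\alpha^\vee_{\mathfrak o}(z))$. ∎

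### 4.3. The sharp bound

**Proposition 4.5.** We have $\mathcal O(\mathcal X(\sigma)^\nu)\subset\mathbb F[\Lambda^+]$.

*Proof.* By Lemmas 3.1, 4.1 and 4.2, a function on the normalization is a finite sum $F=\sum a_\lambda x_\lambda$. By Lemmas 4.2 and 4.4, the expression
$$\sum_\lambda a_\lambda\,\lambda(s_0)\,z^{\langle\lambda,\alpha_{\mathfrak o}^\vee\rangle}$$
is a polynomial in $z$ for every point $s_0$ of $S^\circ$. So the coefficient of each negative power of $z$ vanishes on a dense subset of the reduced scheme $S$. Therefore $a_\lambda=0$ whenever $\langle\lambda,\alpha^\vee_{\mathfrak o}\rangle<0$. ∎

**Example 4.6.** Let $p$ be odd, let $G=\mathrm{SL}_2$ over $\mathbb Q_p$, and let $\sigma=\operatorname{Sym}^r$. Then $H=\mathrm{PGL}_2$ and $\mathbb F[\Lambda^+]=\mathbb F[x]$. For a suitable $\tilde\chi$, the action (2.2) is conjugation by $\operatorname{diag}(\bar\varepsilon^{\,r+1},1)$.

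Take $r=(p-3)/2$. Then $\bar\varepsilon^{\,r+1}$ is quadratic, so the element $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in H$ is Galois-invariant. It conjugates $\operatorname{ur}(s)$ to $\operatorname{ur}(s^{-1})$. A function on $\mathcal X(\sigma)$ is therefore a polynomial $F$ with $F(s)=F(s^{-1})$, and so is constant. This proves Theorem 1.1(3). This weight is $(p-3)/2$-deep, which is the largest possible depth.

## 5. Extending functions to the normalization

**Lemma 5.1.** Let $A$ be an $\mathbb F$-algebra of finite type. Let $\varphi$ act $A$-linearly on $A((u))$ by $u\mapsto u^q$, where $q>1$ is a power of $p$. Let $D$ be a projective étale $\varphi$-module over $A((u))$. There is a monic polynomial over $A$ whose specialization at any point $A\to\overline{\mathbb F}$ vanishes on all nonzero eigenvalues of $\varphi_D$ on $D\otimes_{A((u))}\overline{\mathbb F}((u))$.

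*Proof.* Write $D$ as a direct summand of $A((u))^n$. Since $D$ is étale, there are matrices $\Phi,\Phi'$ over $A((u))$ with
$$\varphi_D(w)=\Phi\varphi(w),\qquad\varphi(w)=\Phi'\varphi_D(w)$$
for $w$ in $D$ or in any specialization of $D$. Let $b\geq0$ bound the pole orders of both matrices.

Suppose that $\varphi_D(w)=xw$ with $x\in\overline{\mathbb F}^\times$, and that $w\neq0$ has valuation $i$. Then $i\geq qi-b$ and $qi\geq i-b$, so $|i|\leq b$. Moreover, $\Phi\varphi$ preserves $u^{b+1}\overline{\mathbb F}[[u]]^n$.

Consider the endomorphism of $\bigoplus_{|j|\leq b}u^jA^n$ given by $\Phi\varphi$ followed by truncation. The truncation of $w$ is a nonzero eigenvector of its specialization, with eigenvalue $x$. So its characteristic polynomial has the required property. ∎

**Theorem 5.2.** For every $\sigma$, we have $\mathcal O(\mathcal X(\sigma)^\nu)=\mathbb F[\Lambda^+]$.

*Proof.* By Proposition 4.5 and Lemma 3.1, it remains to show that $x_\lambda$ is integral for $\lambda\in\Lambda^+$. Let $V$ be the irreducible representation of $H$ with highest weight $\tilde\lambda$. Take a smooth chart $\operatorname{Spec}A\to\mathcal X(\sigma)$, with torsor $\mathcal P$ over $R_A$. Let $D$ be the $\iota_0$-factor of $V(\mathcal P)$, with Frobenius $\varphi^{[l:\mathbb F_p]}$.

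At an ordinary point with parameter $s$, the highest weight line is an unramified character of $G_L$. Its value on geometric Frobenius is $\lambda(s)^{|\Delta|[l:k]}$, so this number is an eigenvalue of Frobenius on $D$. By Lemma 5.1, $x_\lambda^{|\Delta|[l:k]}$ satisfies one monic equation over $A$ at all points of $\mathcal U\times_{\mathcal X(\sigma)}\operatorname{Spec}A$. This space is reduced, so $x_\lambda$ is integral. ∎

Together with (2.1), this proves Theorem 1.1(1).

## 6. The generic case

This section proves Theorem 1.1(2), in the following form.

**Theorem 6.1.** If $\sigma$ is generic, then $\mathcal O(\mathcal X(\sigma))=\mathbb F[\Lambda^+]$.

### 6.1. Generic weights

For an embedding $\iota:\bar k\hookrightarrow\overline{\mathbb F}$ and $i/n\in\mathbb Z_{(p)}$ with $p\nmid n$, define a character of $I_K$ by
$$\omega_\iota^{i/n}(g)=\iota\big(g(\varpi^{1/n})/\varpi^{1/n}\big)^i.$$
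Let $Y=X_*(T_I)$, viewed as a lattice in $(X_*(T)\otimes\mathbb Q)^{I_K}$. The cocycle $c$ induces a homomorphism $I_K\to T_I(\overline{\mathbb F})$. It equals $\omega_\iota^{\xi_\iota}$ for a unique $\xi_\iota\in(Y\otimes\mathbb Z_{(p)})/Y$.

Let $\tau(g)=\operatorname{Ad}(c(g))\circ g_{\rm pin}$ for $g\in I_K$. Let $e_0$ be the order of the image of $I_K$ in $\operatorname{Aut}X^*(T)$. Put
$$\|\nu\|=\max_\alpha|\langle\alpha,\nu\rangle|,\qquad\delta=\frac{e(h-1)}{p-1}.$$

**Definition 6.2.** The weight $\sigma$ is *generic* if $2e_0\delta<1$ and the following hold for every $\iota$.

(G1) The representation $\tau$ on $\mathfrak h/\operatorname{Lie}T$ contains no character $\omega_\iota^b$ with $|b|\leq\delta$.

(G2) For $1\neq w\in W^{I_K}$, the class $w\xi_\iota-\xi_\iota$ has no representative $\nu$ that lies in the rational span of the coroots and has $\|\nu\|\leq2\delta$.

These conditions depend only on $\chi$. The first inequality implies $p>h$. So $p$ divides neither $|\pi_1(H_{\rm der})|$ nor $|Z(H_{\rm der})|$.

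When $\mathcal K$ is hyperspecial, the pullback of $\sigma$ to the simply connected cover has a $p$-restricted highest weight $\mu$. For each $\iota$ and each positive root $\alpha$ of $H$, it gives an integer $\mu_\iota(\alpha)$ between $0$ and $(p-1)\operatorname{ht}\alpha$. As usual, $\sigma$ is *$n$-deep* if every $\mu_\iota(\alpha)+\operatorname{ht}\alpha$ has distance greater than $n$ from $p\mathbb Z$.

**Proposition 6.3.**

1. Suppose that $G$ is unramified with connected centre and $\mathcal K$ is hyperspecial. Then every $(e+1)(h-1)$-deep weight is generic.
2. Fix $e$, $f$ and the based root datum with its actions of inertia and Frobenius. The proportion of characters $\chi$ that are not generic is $O(1/p)$.

*Proof.* (1) We may assume $h\geq2$. The existence of such a weight forces $p-1>2e(h-1)$, so $2\delta<1$. By class field theory, inertia acts on $\mathfrak h_\alpha$ through $\tau$ by $\omega_\iota^b$, where
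$$b=\sum_{i\geq1}p^{-i}\mu_{\iota\varphi^{-i}}(\alpha).$$
So $pb$ is within $h-1$ of $\mu_{\iota\varphi^{-1}}(\alpha)+\operatorname{ht}\alpha$. The distance from $b$ to $\mathbb Z$ is therefore at least $(e(h-1)+1)/p$, which exceeds $\delta$. This is (G1).

Lift $\xi_\iota$ to $\xi\in Y\otimes\mathbb Q$. Suppose that $\nu=w\xi+\xi'-\xi$ lies in the span of the coroots, with $\xi'\in Y$ and $w\neq1$. Since $H_{\rm der}$ is simply connected, $\xi'$ lies in the coroot lattice. Thus $\xi$ and $w\xi+\xi'$ lie in different alcoves. By (G1), an affine root that separates them has absolute value greater than $\delta$ at both points. Hence $\|\nu\|>2\delta$.

(2) The characters $\chi$ correspond to the Frobenius-equivariant homomorphisms $I_K\to T_I(\overline{\mathbb F})$. The tuple $(\xi_{\iota\varphi^i})_{0\leq i<f}$ identifies them with $(p\Pi-1)^{-1}Y^f/Y^f$, for a fixed automorphism $\Pi$ of $Y^f$ of finite order. The lattice $(p\Pi-1)^{-1}Y^f$ has a fundamental domain of diameter $O(1/p)$.

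If (G2) fails, some $\xi_\iota$ is within $O(1/p)$ of $\ker(w-1)$ in $(Y\otimes\mathbb R)/Y$. This kernel has positive codimension, because $w\eta\neq\eta$.

A pinned automorphism fixing a root acts on its root space by $\pm1$. So if (G1) fails, the sum of an inertia orbit of roots, evaluated at some $\xi_\iota$, is within $O(1/p)$ of $\frac12\mathbb Z$.

The non-generic tuples therefore lie within $O(1/p)$ of finitely many fixed closed subgroups of positive codimension. Comparing volumes gives the claim. ∎

**Example 6.4.** In Example 4.6, condition (G1) says that $2\leq r\leq p-3$. Given this, (G2) says that $|2r-(p-1)|>2$. For $r=(p-3)/2$ we have equality. So the constant $2\delta$ in (G2) cannot be lowered in general.

For the rest of Section 6, and in Appendix A, the weight $\sigma$ is generic and we extend scalars to $\overline{\mathbb F}$. Fix a generator $\gamma_0$ of $\Delta_0$. Put $\theta=\tau(\gamma_0)$ and $\zeta_\iota=\iota\omega(\gamma_0)$. Thus $\theta^m=1$, and $\zeta_\iota$ is a primitive $m$-th root of unity.

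**Lemma 6.5.**

1. The operator $\theta$ on $\mathfrak h$ has no eigenvalue $\zeta_\iota^b$ with $0<b\leq m\delta$.
2. Let $n\in H(\overline{\mathbb F})$ normalize $T$. Let $\nu\in X_*(T)^\theta$ lie in the rational span of the coroots, with $\|\nu\|\leq2m\delta$. If $n\theta(n)^{-1}=\nu(\zeta_\iota)$, then $n\in T$ and $\nu=0$.
3. We have $H^\theta=T^I$.

*Proof.* (1) On $\mathfrak h/\operatorname{Lie}T$ this is (G1). On $\operatorname{Lie}T$ we have $\theta^{e_0}=1$, while $0<e_0b<m$.

(2) The image $w$ of $n$ lies in $W^{I_K}$. Write $n=t\dot w$, where the Tits lift $\dot w$ is fixed by the pinned action of inertia. Then
$$n\theta(n)^{-1}=t\theta(t)^{-1}\cdot w(c(\gamma_0))\,c(\gamma_0)^{-1}.$$
Projecting to $T_I$ shows that $\nu/m$ represents $w\xi_\iota-\xi_\iota$. By (G2) we get $w=1$, and then $\nu/m\in Y$. Let $\alpha$ be a root with $j\leq e_0$ conjugates under inertia. Their sum is a character of $T_I$, so $j\langle\alpha,\nu/m\rangle$ is an integer. Its absolute value is at most $2e_0\delta<1$. Hence $\nu=0$.

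(3) The group $H^\theta$ is smooth. By (G1) with $b=0$, its identity component is $(T^I)^\circ$. This torus contains the regular cocharacter $2\eta$, so its centralizer is $T$. Hence $H^\theta$ normalizes $T$, and we apply (2) with $\nu=0$. ∎

### 6.2. A twisted loop group

Put $d=em/(p-1)$, which is an integer because $\zeta_p\in L$. If $\eta\neq0$ then $p$ is odd, so after enlarging $L$ we may assume $d\eta\in X_*(T)$. Put $y=u^{-d\eta}\in T(R)$ and define group functors
$$\mathcal G=H(R)^\Delta,\qquad\mathcal I=\big(yH(R^+)y^{-1}\big)^\Delta,\qquad\mathcal I'=\big(y^pH(R^+)y^{-p}\big)^\Delta.$$
These make sense because $y^{-1}\gamma(y)\in T(R^+)$ for $\gamma\in\Delta$. Note that $\varphi(\mathcal I)\subset\mathcal I'$.

We have $\omega(\gamma_0)^d=\bar\varepsilon(\gamma_0)$, since $\varpi^{d/m}$ and $\zeta_p-1$ have the same valuation. So conjugation by $y$ or by $y^p$ cancels the cyclotomic factor in (2.2). It turns the action of $\gamma_0$ on the $\iota$-factor into
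$$g(u)\longmapsto\theta\big(g(\zeta_\iota u)\big).\tag{6.1}$$
By Lemma 6.5(3), reduction modulo $u$ therefore gives decompositions
$$\mathcal I=\mathcal T\ltimes\mathcal I_+,\qquad\mathcal I'=\mathcal T\ltimes\mathcal I'_+,$$
with $\mathcal I_+$ and $\mathcal I'_+$ pro-unipotent.

Let $\Omega=\mathcal I\mathcal I'=\mathcal I_+\mathcal T\mathcal I'_+$. Let $\overline\Omega\subset\mathcal G$ be the preimage of the reduced closure of $\Omega/\mathcal I'_+$ in $\mathcal G/\mathcal I'_+$. For $\lambda\in\Lambda^+$, Theorem A.2 shows that the formula
$$x_\lambda(btb')=x_\lambda(t)\qquad(b\in\mathcal I_+,\ t\in\mathcal T,\ b'\in\mathcal I'_+)\tag{6.2}$$
defines a function on $\Omega$ that extends to $\overline\Omega$. On $\Omega$, it is invariant under $\Phi\mapsto g^{-1}\Phi\varphi(g)$ for $g\in\mathcal I$, because the character $x_\lambda$ is $\varphi$-invariant.

Let $\mathcal P$ be an $H$-torsor over $R_A$ with actions of $\varphi$ and $\Delta$. A $\Delta$-invariant section $\mathbf e$ has a Frobenius $\Phi_{\mathbf e}\in\mathcal G(A)$, defined by $\varphi(\mathbf e)=\mathbf e\Phi_{\mathbf e}$. A *lattice* in $\mathcal P$ is an extension of $\mathcal P$ to an $H$-torsor over $R_A^+$.

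**Definition 6.6.** A lattice is *admissible* if, étale locally on $A$, it is generated by $\mathbf ey$ for a $\Delta$-invariant section $\mathbf e$ with $\Phi_{\mathbf e}\in\overline\Omega(A)$.

### 6.3. Existence of lattices at ordinary points

Let $E(u)$ be the Eisenstein polynomial of $\varpi^{1/m}$. It is fixed by $\Delta$ and reduces to $u^{em}$ modulo $p$. We use covariant functors, and give $\varepsilon$ Hodge–Tate weight $1$. We need two results.

* Suppose that a $p$-adic representation of $G_L$ has a decreasing filtration whose $i$-th graded piece is an unramified twist of $\varepsilon^i$. Then it is semistable [Per].
* Let $V$ be a stable lattice in a semistable representation of $G_L$. Its étale $\varphi$-module contains a unique finite free $W(l)[[u]]$-lattice $\mathfrak M(V)$ on which the linearization of $\varphi$ becomes an isomorphism after inverting $E$. This lattice is functorial in $V$. If the weights are at most $i$, then $\varphi(\mathfrak M(V))\subset E^{-i}\mathfrak M(V)$ [Kis, 1.3.15, 2.1.12, 2.1.15].

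By uniqueness, $\mathfrak M$ is compatible with tensor products. On $\mathfrak M(\varepsilon)$, the Frobenius is $E^{-1}$ times a unit.

**Proposition 6.7.** Let $\rho$ be a point of $\mathcal U$ whose image in $\mathcal S$ is given by $t\in\mathcal T(\overline{\mathbb F})$. Its $B$-torsor $\mathcal P$ over $R$ has a $\Delta$-invariant section $\mathbf e$ with $\Phi_{\mathbf e}\in t\mathcal I'_+$.

*Proof.* *Step 1: a lift.* We may assume that $\rho$ is defined over $\mathbb F$. Let $s$ be its parameter, and let $\mathcal O$ be the ring of Witt vectors of $\mathbb F$. Lift the pinned group to $\mathcal O$, and lift the action (2.2) using Teichmüller representatives. Put $B'=B\rtimes\mathbb G_m$, where $\mathbb G_m$ acts through $\operatorname{Ad}\circ\eta$.

Since $H^2(G_K,\mathfrak n_\rho)=0$, we can lift $(\rho,1)$ successively modulo $p^n$. We obtain a cocycle $\tilde\rho:G_K\to B'(\mathcal O)$ whose image in $T\times\mathbb G_m$ is $([\operatorname{ur}(s)],\varepsilon/[\bar\varepsilon])$.

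Let $V=\bigoplus V_i$ be a representation of $B'$ on a finite free $\mathcal O$-module, graded by $\mathbb G_m$. The group $G_L$ acts on it through $\tilde\rho$ and preserves each $V_{\geq i}$. The $i$-th graded piece is an unramified twist of $\varepsilon^i$. So $\mathfrak M(V)$ is defined.

*Step 2: exactness.* We claim that the $\mathfrak M(V_{\geq i})$ filter $\mathfrak M(V)$ with graded pieces $\mathfrak M(V_i)$. After a twist, we may assume that the top weight is $0$. Then $\varphi$ preserves $\mathfrak M(V)$. Also $\mathfrak M(V_0)=W(l)[[u]]\otimes D_0$, with $\varphi$ bijective on the $W(l)$-module $D_0$.

Let $D_1$ be the kernel of $D_0/p\to\mathfrak M(V)/(p,u)$. It is a $\varphi$-stable subspace, and it embeds in $\mathfrak M(V)/p$. Hence $D_1=\varphi^n(D_1)$ is divisible by $u^{p^n}$ for all $n$, and so $D_1=0$. Thus $\mathfrak M(V_0)$ is a direct summand of $\mathfrak M(V)$. The quotient is $\mathfrak M(V/V_0)$, by uniqueness. Induction proves the claim.

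The functor $\mathfrak M$ is exact on unramified twists of $\varepsilon^i$. So $V\mapsto\mathfrak M(V)$ is an exact tensor functor on representations of $B'$, and it defines a $B'$-torsor. By uniqueness of $\mathfrak M$, this torsor is $\Delta$-stable. Its reduction modulo $p$ is a $\Delta$-stable extension $\mathcal Q$ of $\mathcal P\times^BB'$ to $R^+$.

*Step 3: an invariant section.* Modulo $p$, the lattice $\mathfrak M(\varepsilon)$ lies in the trivial $\varphi$-module $R$, and its Frobenius has valuation $-em$. It therefore equals $u^{-d}R^+$. So the pushout of $\mathcal Q$ to $T\times\mathbb G_m$ is generated by $(\mathbf e_T,u^{-d})$.

Consider the sections $\mathbf e$ of $\mathcal P$ that lift $\mathbf e_T$ and for which $\mathbf e\cdot(1,u^{-d})$ generates $\mathcal Q$. They form a nonempty $\Delta$-stable torsor under $yN(R^+)y^{-1}$. This group is filtered by $l$-vector spaces with semilinear $\Delta$-action. Such spaces have no $H^1$, by Hilbert 90 and because $p\nmid|\Delta_0|$. So we may take $\mathbf e$ to be $\Delta$-invariant.

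*Step 4: the Frobenius.* In the trivialization $\mathbf e$, we have $\mathfrak M(V)/p=\bigoplus u^{-di}V_i\otimes R^+$. The weights of $V/V_{>i}$ are at most $i$, and $em+d=pd$. Hence the block of $\Phi_{\mathbf e}$ from $V_j$ to $V_i$ has a pole of order at most $pd(i-j)$. The diagonal blocks are given by $t$.

Taking $V$ faithful, we get $y^{-p}\Phi_{\mathbf e}y^p\in B(R^+)$, with image $t$ in $T$. Thus $\Phi_{\mathbf e}\in t\mathcal I'_+$. ∎

### 6.4. Uniqueness of lattices

**Proposition 6.8.** Let $\mathcal P$ be an $H$-torsor over $R_{\overline{\mathbb F}}$ with actions of $\varphi$ and $\Delta$. It has at most one admissible lattice. Over the dual numbers $\overline{\mathbb F}[\epsilon]$, every admissible lattice in the constant deformation of $\mathcal P$ is constant.

*Proof.* Let $\mathbf e_1$ and $\mathbf e_2=\mathbf e_1g$ define admissible lattices, with $g\in\mathcal G$. Put $\Psi_i=y^{-1}\Phi_{\mathbf e_i}y^p$ and $g_0=y^{-1}gy$. Then $g_0$ is fixed by (6.1), and
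$$\varphi(g_0)=\Psi_1^{-1}g_0\Psi_2.\tag{6.3}$$
We must show that $g_0\in H(R^+)$. By Lemma A.3(1), the matrices $\operatorname{Ad}(\Psi_i)^{\pm1}$ have poles of order at most $n_0=(p-1)m\delta$. Moreover, every character of $H$ takes a unit value on $\Psi_i$.

First work over $\overline{\mathbb F}$. By Lemma A.1(1), we have $g\in\mathcal In\mathcal I$ for some $n\in\mathcal G$ normalizing $T$. Write the $\iota$-factor of $y^{-1}ny$ as $u^{\nu_\iota}n_\iota$, with $n_\iota$ integral. Invariance under (6.1) gives
$$\theta\nu_\iota=\nu_\iota,\qquad\bar n_\iota\theta(\bar n_\iota)^{-1}=\nu_\iota(\zeta_\iota),$$
where the bar denotes reduction modulo $u$.

Applying a character $\kappa$ of $H$ to (6.3) gives $p\langle\kappa,\nu_{\iota\varphi}\rangle=\langle\kappa,\nu_\iota\rangle$ for all $\iota$. So these numbers vanish, and each $\nu_\iota$ lies in the span of the coroots. The pole order of $\operatorname{Ad}(g_0)$ is $b=\max_\iota\|\nu_\iota\|$. By (6.3) we have $pb\leq b+2n_0$, that is, $b\leq2m\delta$. Lemma 6.5(2) now gives $\nu_\iota=0$ for all $\iota$, as required.

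Over the dual numbers, let $\mathbf e_1$ be the constant lift of $\mathbf e_2\bmod\epsilon$. Then $g_0=1+\epsilon Z$ with $Z\in\mathfrak h\otimes R$, and
$$\Psi_2=\Psi_1(1+\epsilon Z'),\qquad Z'=\varphi(Z)-\operatorname{Ad}(\Psi_1)^{-1}Z.$$
By Lemma A.3(2), $Z'$ has a pole of order at most $n_0$. Suppose that $Z$ has a pole of order $b>0$. Then $pb\leq b+n_0$, so $b\leq m\delta$. By (6.1), the coefficient of $u^{-b}$ in some factor of $Z$ is an eigenvector of $\theta$ with eigenvalue $\zeta_\iota^b$. This contradicts Lemma 6.5(1). ∎

### 6.5. Proof of Theorem 6.1

By Theorem 5.2, we must show that $x_\lambda$ is regular on $\mathcal X(\sigma)$ for $\lambda\in\Lambda^+$. Let $\operatorname{Spec}A\to\mathcal X(\sigma)$ be smooth, with torsor $\mathcal P$ over $R_A$. The ring $A$ is reduced, and the ordinary points are dense in $\operatorname{Spec}A$.

*Step 1: a proper cover.* Fix a faithful representation $V$ of $H\rtimes\Delta$. For each $n$, consider the projective $R^+$-lattices $\mathfrak M$ in base changes of $V(\mathcal P)$ that satisfy $u^n\mathfrak M\subset\varphi^*\mathfrak M\subset u^{-n}\mathfrak M$. They are parametrized by an algebraic space that is proper over $A$. After rescaling $\mathfrak M$, this is the properness of moduli of Kisin modules of bounded height over moduli of étale $\varphi$-modules [PR2, Corollary 2.6], [EG1, Theorem 5.4.11].

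The lattices of Proposition 6.7 have Frobenius in $H(R^+)y^{p-1}H(R^+)$, so a single $n$ works for all of them. As the ordinary point varies, they give a set $\Sigma$ of points of this space. Let $\mathcal Y$ be the reduced closure of $\Sigma$. It is proper over $A$, with dense image.

*Step 2: the universal lattice on $\mathcal Y$ is admissible.* Let $\operatorname{Spec}A'\to\mathcal Y$ be étale, and assume that the universal lattice $\mathfrak M$ is free over $R^+_{A'}$. A Laurent series over $A'$ that has no pole at the points of $\Sigma$ has no pole at all, since its polar coefficients vanish on a dense set.

Apply this to the matrices of $\Delta$. Apply it also to the point of the affine scheme $\mathrm{GL}(V)/H$ that describes the $H$-structure on $V(\mathcal P)$. We find that $\mathfrak M=V(\mathcal Q)$ for a unique $\Delta$-stable lattice $\mathcal Q$ in $\mathcal P_{A'}$.

We seek a section of $\mathcal Q$ that is fixed by the twisted action $\mathbf q\mapsto\gamma(\mathbf qy^{-1})y$. Trivialize the $\iota$-factor of $\mathcal Q$ modulo $u$ étale locally. There $\gamma_0$ acts by an element of the coset $H\theta$ in $H\rtimes\mathbb Z/m$. At the points of $\Sigma$ there is a fixed section, so this element is conjugate to $\theta$. The $H$-conjugacy class of the semisimple element $\theta$ is closed [Bor, 9.2]. Hence there is a fixed section at every point.

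Since $p\nmid m$, the fixed point scheme is smooth, and so it has sections étale locally. For the same reason, fixed sections lift modulo every power of $u$. We choose one factor in each $\Delta$-orbit and transport by $\Delta$ to the other factors.

Thus, étale locally, $\mathcal Q$ is generated by $\mathbf ey$ with $\mathbf e$ invariant under $\Delta$. At a point of $\Sigma$, the section $\mathbf e$ differs from that of Proposition 6.7 by an element of $\mathcal I$. At such a point we therefore have $\Phi_{\mathbf e}\in\Omega$ and
$$x_\lambda(\Phi_{\mathbf e})=\lambda(s),\tag{6.4}$$
where $s$ is the parameter. Since $A'$ is reduced, $\Phi_{\mathbf e}\in\overline\Omega(A')$. So $\mathcal Q$ is admissible.

*Step 3: descent.* By Step 2 and Proposition 6.8, the proper morphism $\mathcal Y\to\operatorname{Spec}A$ is injective on points and on tangent spaces. It is therefore a closed immersion. Its image is dense and $A$ is reduced, so it is an isomorphism.

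By Theorem A.2, $x_\lambda(\Phi_{\mathbf e})$ is now a regular function étale locally on $\operatorname{Spec}A$. By (6.4), it agrees with the rational function $x_\lambda$. Hence $x_\lambda\in A$. ∎

## 7. Hecke eigenvalues and reducibility

We drop the genericity assumption. By Theorem 5.2, each point of $\mathcal X(\sigma)^\nu$ defines a character of $\mathcal H(\sigma)$. For $\lambda\in\Lambda^+$, let $P_\lambda\supset B$ be the Galois-stable parabolic whose Levi subgroup has as simple roots the orbits $\mathfrak o$ with $\langle\lambda,\alpha^\vee_{\mathfrak o}\rangle=0$. The next result extends the reducibility statement in [Lee, §6] to all weights and all our groups.

**Proposition 7.1.** If $x_\lambda$ is nonzero at a point of $\mathcal X(\sigma)^\nu$, then the underlying parameter has a reduction to $P_\lambda$.

*Proof.* Let $V$ be the irreducible representation of $H$ with highest weight $\tilde\lambda$. It extends to $H\rtimes\Delta$, with $\Delta$ acting trivially on the highest weight line. Let $C\subset V$ be the cone over the orbit of that line.

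Take a smooth affine chart of the locus $x_\lambda\neq0$ in $\mathcal X(\sigma)^\nu$. On it, twist $V(\mathcal P)$ by the rank one unramified module $\operatorname{ur}(x_\lambda^{-|\Delta|})$. By Lemma 2.1 for $H\times\mathbb G_m$, the invariant sections lying in $C$ form a closed cone in a vector bundle. So the locus where this cone has a nonzero point is closed. It contains the ordinary points, and is therefore everything. A nonzero point of the cone gives a Galois-fixed point of $H/P_\lambda$. ∎

In particular, suppose that a parameter has no reduction to a proper parabolic. Then every non-invertible $x_\lambda$ vanishes at all points of $\mathcal X(\sigma)^\nu$ above it. In other words, its Hecke eigenvalues are supersingular.

## Appendix A. Functions on twisted affine Schubert varieties

We keep the notation of §6.2. The group $\Delta/\Delta_0$ permutes the factors of $R$ freely. So $\mathcal G$ is a product of $f$ loop groups of connected reductive groups over $\overline{\mathbb F}((v))$. Each of these becomes $H$ over the tame extension $\overline{\mathbb F}((u))$. In each, $(T^I)^\circ$ is a maximal split torus, and its centralizer is a form of $T$.

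### A.1. The open cell and its closure

**Lemma A.1.**

1. The identity components $\mathcal I^\circ$ and $\mathcal I'^\circ$ are Iwahori subgroups. Every element of $\mathcal G(\overline{\mathbb F})$ lies in $\mathcal In\mathcal I$ for some $n$ normalizing $T$.
2. The rule $btb'\mapsto t$ defines a morphism $\Omega/\mathcal I'_+\to\mathcal T$.
3. The scheme $\overline\Omega/\mathcal I'_+$ is normal.

*Proof.* (1) By tame descent, $\mathcal I$ and $\mathcal I'$ are the stabilizers of two points in the extended apartment of $(T^I)^\circ$. Their identity components are parahoric. The reductive quotients are tori, so these are Iwahori subgroups. The second assertion is the Iwahori–Bruhat decomposition.

(2) The scheme $\Omega/\mathcal I'_+$ is the orbit $\mathcal I/(\mathcal I\cap\mathcal I'_+)$. The stabilizer is pro-unipotent, so it has trivial image in the diagonalizable group $\mathcal I/\mathcal I_+=\mathcal T$.

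(3) The image of $\Omega$ in the affine flag variety $\mathcal G/\mathcal I'^\circ$ is a union of $\mathcal I^\circ$-orbits indexed by $\pi_0(\mathcal T)$. They lie in distinct connected components. Indeed, the components are detected by the Kottwitz homomorphism, whose kernel on $\mathcal I'$ is $\mathcal I'^\circ$ [PR1, Theorem 0.1 and Appendix, Proposition 3].

Since $\mathcal I^\circ$ and $\mathcal I'^\circ$ are conjugate, each orbit closure is a translate of a Schubert variety. Schubert varieties of a tamely ramified group are normal when $p$ does not divide the order of the fundamental group of its derived group [PR1, Theorem 0.3]. Finally, $\overline\Omega/\mathcal I'_+$ is a $\mathcal T^\circ$-torsor over the disjoint union of these closures. ∎

### A.2. Extending torus coordinates

The next theorem is a twisted analogue of the extension theorem for minors in [HJKLW, Appendix A]. We combine normality with a matrix coefficient, in place of a Demazure resolution.

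**Theorem A.2.** For $\lambda\in\Lambda^+$, the function (6.2) extends to a regular function on $\overline\Omega/\mathcal I'_+$.

*Proof.* Let $V$ be the irreducible representation of $H$ with highest weight $\tilde\lambda$. Let $w_+$ be a highest weight vector, and let $w_+^*$ be the dual vector that kills the other weight spaces. Put $M(g)=\langle w_+^*,gw_+\rangle\in R$.

Take $g=btb'\in\Omega$. Write $b=yb_0y^{-1}$ and $b'=y^pb_0'y^{-p}$, where $b_0,b_0'\in H(R^+)$ are trivial modulo $u$. Then
$$M(g)=\big\langle w_+^*,\ b_0\,t\,\big(\tilde\lambda(y)^{1-p}y^{p-1}\big)\,b_0'\,w_+\big\rangle.$$
The operator in parentheses acts on the weight space of $\mu$ by $u^{em\langle\tilde\lambda-\mu,\eta\rangle}$. So it is integral, and modulo $u$ it is the projection to the highest weight line. Hence $M(g)$ is integral, with constant term $\tilde\lambda(t)$.

The product of the constant terms of $M$ at $\iota_0\varphi^i$, for $0\leq i<f$, is a regular function on $\mathcal G$. On $\Omega$ it equals $x_\lambda^{|\Delta|}$. The map $\mathcal G\to\mathcal G/\mathcal I'_+$ has sections étale locally, so $x_\lambda^{|\Delta|}$ extends to $\overline\Omega/\mathcal I'_+$. By Lemma A.1(3), so does $x_\lambda$. ∎

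### A.3. Bounds on poles

Recall that $n_0=(p-1)m\delta=em(h-1)$.

**Lemma A.3.** Let $\Phi\in\overline\Omega(A)$, and put $\Psi=y^{-1}\Phi y^p$.

1. The matrices $\operatorname{Ad}(\Psi)^{\pm1}$ have poles of order at most $n_0$. For every character $\kappa$ of $H$, the element $\kappa(\Psi)$ is a unit of $R_A^+$.
2. Suppose that $A=\overline{\mathbb F}[\epsilon]$ and $\Psi=\Psi_1(1+\epsilon Z')$, with $\Psi_1$ defined over $\overline{\mathbb F}$. Then $Z'$ has a pole of order at most $n_0$.

*Proof.* (1) These conditions are closed, and they are invariant under right multiplication of $\Phi$ by $\mathcal I'_+$. They hold on $\Omega$, where $\Psi\in H(R^+)u^{-em\eta}H(R^+)$.

(2) Work in one factor. Write $\Psi_1=bu^\nu b'$ by the Cartan decomposition, and write
$$\operatorname{Ad}(b')Z'=Z_0+\sum_\alpha z_\alpha X_\alpha,$$
where $Z_0\in\operatorname{Lie}T\otimes\overline{\mathbb F}((u))$ and the $X_\alpha$ are root vectors. By (1), the operator $\operatorname{Ad}(u^\nu)\circ\operatorname{ad}(\operatorname{Ad}(b')Z')$ has a pole of order at most $n_0$.

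Apply it to $X_{-\alpha}$ and take the component in $\operatorname{Lie}T$. The result is $z_\alpha[X_\alpha,X_{-\alpha}]$, and this bracket is nonzero because $p$ is odd. So $z_\alpha$ has a pole of order at most $n_0$.

Next, from each pair $\pm\alpha$ choose a root with $\langle\alpha,\nu\rangle\leq0$. The diagonal entry of the operator at $X_\alpha$ is $u^{\langle\alpha,\nu\rangle}d\alpha(Z_0)$. So $d\alpha(Z_0)$ has a pole of order at most $n_0$. Also $d\kappa(Z_0)$ is integral for every character $\kappa$ of $H$, by (1).

The roots and the characters of $H$ generate a subgroup of $X^*(T)$ of index $|Z(H_{\rm der})|$, which is prime to $p$. Hence $Z_0$ has a pole of order at most $n_0$. ∎
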